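\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\LL{\mathcal{L}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\ve{{\varepsilon}}
\def\dd{\mathrm{d}}
\def\wh{\widehat}
\def\rem{\noindent{\bf Remark. }}

\title{A short derivation of the conditional laws of the local time\\
of Brownian motion indexed by the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bousquet-M\'elou and Janson on the law of the density
at $0$ of the integrated super-Brownian excursion, and of the companion theorem of Le Gall and
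Riera in which the mass of a half-line is fixed. Both follow from one ordinary differential
equation and one Beta integral. We also obtain the law of the local time at $0$ given the
masses of both half-lines.
\end{abstract}

\section{Introduction}

The aim of this note is to prove, by elementary calculus, two known identities in law for
Brownian motion indexed by the Brownian tree. This process is defined under the excursion
measure $\N_0$ of the Brownian snake. Its occupation measure has a continuous density
$(\LL^x)_{x\in\R}$, called the local time. We denote the total mass of this measure by
$\sigma$, and the masses of $(0,\infty)$ and $(-\infty,0)$ by $\sigma_+$ and $\sigma_-$. When
$\sigma$ is conditioned to be $1$, the occupation measure is, up to a dilation, the integrated
super-Brownian excursion (ISE) of Aldous \cite{Al}.

Throughout the note, $T$ and $D$ are independent positive random variables such that
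$\E[e^{-\lambda T}]=\exp(-\lambda^{2/3})$ and $D$ has density $2x$ on $[0,1]$. The two
identities state that, for every $s>0$,
\begin{align}
\LL^0&\overset{(\rm d)}{=}\frac{2^{3/4}}{3}\,s^{3/4}\,T^{-1/2}
&&\hbox{under }\N_0(\cdot\mid\sigma=s),\label{id1}\\
\LL^0&\overset{(\rm d)}{=}\frac{2^{9/4}}{3}\,s^{3/4}\,D\,T^{-1/2}
&&\hbox{under }\N_0(\cdot\mid\sigma_+=s).\label{id2}
\end{align}

Bousquet-M\'elou and Janson \cite[Corollary 3.4]{BMJ} obtained \eqref{id1} by combining a local
limit theorem for labeled trees with the asymptotic analysis of generating functions in
\cite{BM}. Le Gall and Riera \cite[Theorems 11 and 12]{LGR} gave a proof in the continuum and
discovered \eqref{id2}. Their paper is the closest to ours. They first find an algebraic equation
for the Laplace transform of $(\LL^0,\sigma_+,\sigma_-)$. This uses a representation of $\LL^0$
by exit measures of a two-dimensional snake, the excursion theory of \cite{ALG}, and stochastic
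calculus for a stable branching process. They then compute the integer moments of $\LL^0$ by
Lagrange inversion. For \eqref{id2}, this second step also involves a parametrization found by
computer algebra, a choice among three analytic branches, and Bailey's hypergeometric summation
(or, following a suggestion of Bostan reported in \cite{LGR}, a recurrence for the coefficients).
The later papers \cite{CM,Markov,LGP} are concerned with the regularity and the Markovian
structure of the process $x\mapsto\LL^x$.

We keep the two-step plan of \cite{LGR}, and its use of scaling, but we replace both steps.
First, the algebraic equation is just the jump condition at $0$ for an equation of the form
$u''=4u^2-2\nu$, where the measure $\nu$ has an atom at $0$ (Proposition \ref{triple}). No exit
measures or excursions away from $0$ are needed. Second, instead of expanding the solution in a
power series, we integrate its derivative against $\lambda^{-r}$, for $2/3<r<1$. After an
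explicit substitution this is a Beta integral, which gives the moment of order $r$ of $\LL^0$.
The calculation is the same whichever nonnegative linear combination of $\sigma_+$ and $\sigma_-$
is fixed, so that \eqref{id1} and \eqref{id2} are proved together (Theorem \ref{main}).

The tools themselves are classical. The differential equation with source $\lambda\delta_0$ is
used by Mytnik and Perkins \cite{MP}, and a remark in \cite[Section 3]{LGR} notes that it gives
the unconditioned law of $\LL^0$. Hong, Yang and Zhang \cite{HYZ} carry this out for stable
branching, by approximating the Dirac mass and using the jump condition as we do, and they add a
constant source to show that $\LL^0>0$. The equation with a constant source on a half-line is
solved in \cite{Del,CLG}. For laws identified by their fractional moments, see \cite{Jan}.

Section \ref{preli} lists the standard facts that we use. Sections \ref{secLap} and
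\ref{seccond} contain the complete proof of \eqref{id1} and \eqref{id2}. Section \ref{secjoint}
is a complement, which plays no role in this proof. We show there that
$(1/\sigma_++1/\sigma_-)^{3/4}\LL^0$ is independent of $(\sigma_+,\sigma_-)$. This appears to be
new, and it accounts for the factor $D$ in \eqref{id2}.

\section{Preliminaries}
\label{preli}

\subsection{The Brownian snake}

We use the normalization of \cite{Zurich,LGR}. Under $\N_0$, the lifetime process
$(\zeta_s)_{0\leq s\leq\sigma}$ is a positive Brownian excursion under the It\^o measure, whose
height $H=\max\zeta$ satisfies $\N_0(H>t)=1/(2t)$. Given $\zeta$, the tip process
$(\wh W_s)_{0\leq s\leq \sigma}$ is a continuous centered Gaussian process, and the covariance of
$\wh W_s$ and $\wh W_{s'}$ is the minimum of $\zeta$ between $s$ and $s'$. For $c>0$, the
transformation $(\zeta_s,\wh W_s)\mapsto(c^2\zeta_{s/c^4},c\,\wh W_{s/c^4})$ maps $\N_0$ to
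$c^2\N_0$.

Let $(P_t)_{t\geq0}$ be the semigroup of linear Brownian motion. If $\varphi:\R\to\R_+$ is
bounded and measurable, the function
$$U_t(x)=\N_0\Big(1-\exp\Big(-\int_0^\sigma\mathbf{1}_{\{\zeta_s\leq t\}}\,
\varphi(x+\wh W_s)\,\dd s\Big)\Big)$$
satisfies
\begin{equation}
\label{logLap}
U_t+2\int_0^tP_{t-s}(U_s^2)\,\dd s=\int_0^tP_s\varphi\,\dd s,\qquad t\geq0.
\end{equation}
This is the usual log-Laplace equation for the occupation measure of super-Brownian motion with
branching mechanism $2u^2$, written in terms of the snake. See \cite{Isc} and
\cite[Chapters II and IV]{Zurich}.

\subsection{Local times and scaling}

The local time is the continuous compactly supported function $x\mapsto\LL^x$ such that
$\int_0^\sigma\varphi(\wh W_s)\,\dd s=\int_\R\varphi(x)\LL^x\,\dd x$ for every measurable
$\varphi\geq0$. It exists $\N_0$ a.e.\ by scaling and \cite[Theorem 2.1]{BMJ}, whose proof does
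not involve the law of $\LL^0$. We have $\sigma_+=\int_0^\infty\LL^x\dd x$,
$\sigma_-=\int_{-\infty}^0\LL^x\dd x$ and $\sigma=\sigma_++\sigma_-$.

Let $a,b\geq0$ with $a+b=1$, and set $S=a^2\sigma_++b^2\sigma_-$. By continuity, $\LL^0=0$ on
$\{S=0\}$. The scaling transformation multiplies $S$ by $c^4$ and $\LL^0$ by $c^3$. Hence, for
every Borel set $B$, the quantity $\N_0(S>s,\,S^{-3/4}\LL^0\in B)$, which is finite since
$S\leq\sigma$, is proportional to $s^{-1/2}$. So there are a constant $\kappa$ and a nonnegative
random variable $Y$ such that, for every measurable $F\geq0$,
\begin{equation}
\label{disint}
\N_0\big(F(S,\LL^0)\,\mathbf{1}_{\{S>0\}}\big)
=\frac{\kappa}{\sqrt{2\pi}}\int_0^\infty\E\big[F(s,s^{3/4}Y)\big]\,\frac{\dd s}{s^{3/2}}.
\end{equation}
The choice $F(s,\ell)=1-e^{-s/2}$ shows that $\kappa=\N_0(1-e^{-S/2})$. As usual, conditional
laws are chosen compatible with scaling, so that the law of $\LL^0$ under $\N_0(\cdot\mid S=s)$
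is that of $s^{3/4}Y$ for every $s>0$.

Recall that a measure on $\R^d$ is determined by its two-sided Laplace transform on any nonempty
open set where this transform is finite. Taking logarithms, we see that the law of a nonnegative
random variable is determined by its moments of order $r\in(2/3,1)$, if these are finite (the
atom at $0$ is fixed by the total mass). Finally, for $\gamma>0$,
\begin{equation}
\label{momT}
\E[D^\gamma]=\frac{2}{\gamma+2},\qquad
\E[T^{-\gamma}]=\frac{1}{\Gamma(\gamma)}\int_0^\infty x^{\gamma-1}e^{-x^{2/3}}\dd x
=\frac{3}{2}\,\frac{\Gamma(3\gamma/2)}{\Gamma(\gamma)}.
\end{equation}

\section{The joint Laplace transform}
\label{secLap}

The following equation is the one in \cite[Proposition 7]{LGR}.

\begin{proposition}
\label{triple}
Let $\lambda,a,b\geq0$. The quantity
$v=\N_0\big(1-\exp(-\lambda\LL^0-\frac{a^2}{2}\sigma_+-\frac{b^2}{2}\sigma_-)\big)$ is finite, and
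\begin{equation}
\label{alg}
(2v-a)\sqrt{v+a}+(2v-b)\sqrt{v+b}=\sqrt6\,\lambda.
\end{equation}
\end{proposition}

To prove it, we let the starting point of the snake vary. Set
$$\nu(\dd y)=\lambda\,\delta_0(\dd y)
+\Big(\frac{a^2}{2}\mathbf{1}_{\{y>0\}}+\frac{b^2}{2}\mathbf{1}_{\{y<0\}}\Big)\dd y,
\qquad u(x)=\N_0\Big(1-\exp\Big(-\int\LL^{y-x}\,\nu(\dd y)\Big)\Big),$$
so that $v=u(0)$.

\begin{lemma}
\label{ode}
The function $u$ is bounded and continuous, and $u''=4u^2-2\nu$ in the sense of distributions.
\end{lemma}

This is the stationary form of \eqref{logLap}. We first use it to prove the proposition.

\begin{proof}[Proof of Proposition \ref{triple}]
Finiteness is part of the lemma, and by dominated convergence we may assume that $a,b>0$.
For $y\geq0$, set $g_a(y)=\sqrt{2/3}\,(2y-a)\sqrt{y+a}$. Then
$$g_a'(y)=\sqrt{\frac32}\,\frac{2y+a}{\sqrt{y+a}}\geq\sqrt a,\qquad g_a(y)\,g_a'(y)=4y^2-a^2.$$
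By the lemma, $u$ is a classical solution of $u''=4u^2-a^2$ on $(0,\infty)$. Both $u$ and $u''$
are bounded there, hence so is $u'$. The function $w=u'+g_a(u)$ is thus bounded on $(0,\infty)$,
and
$$w'=g_a(u)\,g_a'(u)+g_a'(u)\,u'=g_a'(u)\,w.$$
Since $g_a'\geq\sqrt a$, every nonzero solution of this linear equation grows exponentially.
Therefore $w=0$, and $u'(0+)=-g_a(v)$. The same argument for $x\mapsto u(-x)$ gives
$u'(0-)=g_b(v)$. The atom of $\nu$ forces $u'(0+)-u'(0-)=-2\lambda$. So
$g_a(v)+g_b(v)=2\lambda$, which is \eqref{alg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ode}]
For $\ve>0$, define $\nu_\ve$ by replacing $\delta_0$ with the uniform distribution on $[0,\ve]$
in the definition of $\nu$, and let $\varphi_\ve$ be the density of $\nu_\ve$. Set $\nu_0=\nu$,
and for $\ve\geq0$,
$$A_\ve(x)=\int\LL^{y-x}\,\nu_\ve(\dd y),\qquad u_\ve(x)=\N_0\big(1-e^{-A_\ve(x)}\big).$$
The function $(\ve,x)\mapsto A_\ve(x)$ is continuous on $\R_+\times\R$, $\N_0$ a.e. If $\ve>0$,
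we have $A_\ve(x)=\int_0^\sigma\varphi_\ve(x+\wh W_s)\,\dd s$. Apply \eqref{logLap} with
$\varphi=\varphi_\ve$. As the kernel of $P_s$ is bounded by $(2\pi s)^{-1/2}$, we get
$$\N_0\big((1-e^{-A_\ve(x)})\mathbf{1}_{\{H\leq t\}}\big)\leq U_t(x)
\leq\int_0^tP_s\varphi_\ve(x)\,\dd s\leq(a^2+b^2)\,t+\lambda\sqrt t.$$
By Fatou's lemma, the resulting bound also holds for $\ve=0$. So $u_\ve(x)$ is the limit as
$t\to0$, uniformly in $(\ve,x)$, of $\N_0((1-e^{-A_\ve(x)})\mathbf{1}_{\{H>t\}})$. The latter is a
bounded continuous function of $(\ve,x)\in\R_+\times\R$, because $\N_0(H>t)<\infty$. Hence so is
$u_\ve(x)$.

Now fix $\ve>0$ and a smooth function $f$ with compact support. The weak form of \eqref{logLap} is
$$\int_\R U_t\,f\,\dd x
=\int_0^t\dd s\int_\R\Big(\frac12U_s\,f''+(\varphi_\ve-2U_s^2)\,f\Big)\dd x.$$
Since $U_s\uparrow u_\ve$ as $s\to\infty$, the left-hand side is bounded in $t$, and the inner
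integral on the right has a limit as $s\to\infty$. This limit must be $0$, that is,
$\int(\frac12u_\ve f''-2u_\ve^2f)\,\dd x+\int f\,\dd\nu_\ve=0$. It remains to let $\ve\to0$.
\end{proof}

\section{Conditional laws of the local time}
\label{seccond}

For $\theta\in[0,1]$, let $D_\theta$ be equal to $D$ with probability $\theta$ and to $1$
otherwise, the choice being independent of $(D,T)$.

\begin{theorem}
\label{main}
Let $a,b\geq0$ with $a+b=1$. Set $S=a^2\sigma_++b^2\sigma_-$ and
$\theta=(a-b)^2/(a^2+ab+b^2)$. For every $s>0$, the law of $\LL^0$ under $\N_0(\cdot\mid S=s)$ is
that of
$$\frac{2^{9/4}}{3}\,s^{3/4}\,D_\theta\,T^{-1/2}.$$
\end{theorem}

For $a=b=1/2$, we have $S=\sigma/4$ and $\theta=0$, and the theorem gives \eqref{id1}. For $a=1$
and $b=0$, we have $S=\sigma_+$ and $\theta=1$, and it gives \eqref{id2}.

\begin{proof}
Write $\beta=a-b$ and $v=v(\lambda)=\N_0(1-e^{-\lambda\LL^0-S/2})$. We start by solving
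\eqref{alg} in terms of the sum of the two square roots $p=\sqrt{v+a}$ and $q=\sqrt{v+b}$. Since
$a+b=1$,
\begin{align*}
(p+q)^3-3(p+q)&=p\,(p^2+3q^2-3)+q\,(q^2+3p^2-3)\\
&=2p\,(2v-a)+2q\,(2v-b)=2\sqrt6\,\lambda.
\end{align*}
In particular, $t:=3/(p+q)^2$ belongs to $(0,1]$. Since $p^2-q^2=\beta$, we also have
$4v+2=(p+q)^2+(p-q)^2=3/t+\beta^2t/3$. Thus
\begin{equation}
\label{param}
\lambda=\frac{3}{2\sqrt2}\,\frac{1-t}{t^{3/2}},\qquad
v=\frac{3}{4t}+\frac{\beta^2t}{12}-\frac12.
\end{equation}
The first formula defines a smooth decreasing bijection from $(0,1]$ onto $[0,\infty)$. Taking
$t=1$, we find that the constant $\kappa=v(0)$ of \eqref{disint} satisfies
$3\kappa=(3+\beta^2)/4=a^2+ab+b^2$, so that $\theta=\beta^2/(3\kappa)$.

Let $r\in(2/3,1)$. For $\lambda>0$ we have $v'(\lambda)=\N_0(\LL^0e^{-\lambda\LL^0-S/2})$.
Fubini's theorem and the substitution \eqref{param} give
$$\Gamma(1-r)\,\N_0\big((\LL^0)^re^{-S/2}\big)=\int_0^\infty\lambda^{-r}v'(\lambda)\,\dd\lambda
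=\Big(\frac{2\sqrt2}{3}\Big)^r\int_0^1t^{\frac{3r}{2}-2}(1-t)^{-r}
\Big(\frac34-\frac{\beta^2t^2}{12}\Big)\dd t.$$
The Beta integral $\int_0^1t^{3r/2-2}(1-t)^{-r}\dd t$ equals
$\Gamma(\frac{3r}{2}-1)\Gamma(1-r)/\Gamma(\frac r2)$, and inserting a factor $t^2$ multiplies it by
$$\frac{(\frac{3r}{2}-1)\,\frac{3r}{2}}{\frac r2\,(\frac r2+1)}=9-\frac{24}{r+2}.$$
Furthermore,
\begin{equation}
\label{momD}
\frac34-\frac{\beta^2}{12}\Big(9-\frac{24}{r+2}\Big)
=(3\kappa-\beta^2)+\beta^2\,\frac{2}{r+2}=3\kappa\,\E[D_\theta^r].
\end{equation}
We have therefore obtained
\begin{equation}
\label{mellin1}
\N_0\big((\LL^0)^re^{-S/2}\big)=3\kappa\,\Big(\frac{2\sqrt2}{3}\Big)^r\,
\frac{\Gamma(\frac{3r}{2}-1)}{\Gamma(\frac r2)}\,\E[D_\theta^r].
\end{equation}
The same quantity can be computed from \eqref{disint}:
\begin{equation}
\label{mellin2}
\N_0\big((\LL^0)^re^{-S/2}\big)
=\frac{\kappa}{2\sqrt\pi}\,2^{3r/4}\,\Gamma\Big(\frac{3r}{4}-\frac12\Big)\,\E[Y^r].
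\end{equation}
We compare \eqref{mellin1} and \eqref{mellin2}, using the duplication formula
$\sqrt\pi\,\Gamma(\frac{3r}{2}-1)=2^{3r/2-2}\,\Gamma(\frac{3r}{4}-\frac12)\Gamma(\frac{3r}{4})$
and then \eqref{momT}. This gives
\begin{equation}
\label{momY}
\E[Y^r]=\Big(\frac{2^{9/4}}{3}\Big)^r\,\E[D_\theta^r]\;\frac32\,
\frac{\Gamma(\frac{3r}{4})}{\Gamma(\frac r2)}
=\E\Big[\Big(\frac{2^{9/4}}{3}\,D_\theta\,T^{-1/2}\Big)^r\Big].
\end{equation}
These moments, for $r\in(2/3,1)$, determine the law of $Y$.
\end{proof}

\rem When $a=1$ and $b=0$, the parameter found by computer algebra in \cite{LGR} turns out to be
$-12\sqrt6\,(p+q)$.

\section{The local time given the masses of both half-lines}
\label{secjoint}

Since $a$ and $b$ may vary, Theorem \ref{main} determines the law of the triple
$(\LL^0,\sigma_+,\sigma_-)$. To describe this law, let $T_*$ be the variable $T$ biased by
$T^{-1}$, meaning that $\E[f(T_*)]=\E[T^{-1}f(T)]/\E[T^{-1}]$. The first assertion below is already
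in \cite[Corollary 9]{LGR}.

\begin{theorem}
\label{joint}
Under $\N_0$, the pair $(\sigma_+,\sigma_-)$ has density $(2\sqrt{2\pi})^{-1}(s_1+s_2)^{-5/2}$ on
$(0,\infty)^2$. Given $(\sigma_+,\sigma_-)=(s_1,s_2)$, the local time $\LL^0$ has the law of
$$\frac{2^{9/4}}{3}\,\Big(\frac{s_1s_2}{s_1+s_2}\Big)^{3/4}\,T_*^{-1/2}.$$
\end{theorem}

\begin{proof}
Let $M(\dd\ell\,\dd s_1\dd s_2)$ be the measure on $(0,\infty)^3$ described in the statement. The
law of $(\LL^0,\sigma_+,\sigma_-)$ is also carried by $(0,\infty)^3$, since $\LL^0>0$ a.e.\ by
\eqref{id1}. By uniqueness of Laplace transforms in the variables $(\log\ell,s_1,s_2)$, it suffices
to show that $\ell^r\exp(-(a^2s_1+b^2s_2)/2)$ has the same finite integral under both measures
when $2/3<r<1$ and $a>b>0$. Both measures are multiplied by $c^2$ under the map
$(\ell,s_1,s_2)\mapsto(c^3\ell,c^4s_1,c^4s_2)$, so we may assume that $a+b=1$ and use the notation
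of Section \ref{seccond}.

Set $k=3r/4$. Writing $(s_1,s_2)=(sy,s(1-y))$ and integrating over $s$, we find that the integral
under $M$ is
\begin{equation}
\label{underM}
\Big(\frac{2^{9/4}}{3}\Big)^r\,\frac{2^k\,\Gamma(k-\frac12)}{4\sqrt\pi}\,\E[T_*^{-r/2}]\,I,
\qquad\hbox{where } I=\int_0^1\Big(\frac{y(1-y)}{m^2}\Big)^k\,m\,\dd y
\end{equation}
and $m=(a^2y+b^2(1-y))^{1/2}$. To compute $I$, we use the classical Cauchy--Schl\"omilch
substitution $x=(m-\bar m)/\beta$, where $\bar m=ab/m$. As $m$ increases from $b$ to $a$, $x$
increases from $-1$ to $1$. Since $a^2-b^2=\beta$, we have
$$\frac{y(1-y)}{m^2}=\frac{(m^2-b^2)(a^2-m^2)}{\beta^2m^2}=1-x^2,\qquad
m\,\dd y=\frac{2}{3\beta}\,\dd(m^3).$$
Changing $x$ into $-x$ exchanges $m$ and $\bar m$, so we may replace $m^3$ by its odd part
$\frac12(m^3-\bar m^3)=\frac12(\beta^3x^3+3ab\beta x)$. It follows that
$$I=\int_{-1}^1(1-x^2)^k(\beta^2x^2+ab)\,\dd x
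=\frac{\sqrt\pi\,\Gamma(k+1)}{\Gamma(k+\frac32)}\Big(\frac{\beta^2}{2k+3}+ab\Big).$$
The last factor is $\kappa\,\E[D_\theta^r]$, by \eqref{momD} and the identity
$3ab=3\kappa-\beta^2$. By \eqref{momT},
$$\E[T_*^{-r/2}]=\frac{2\,\Gamma(k+\frac32)}{\sqrt\pi\,\Gamma(\frac r2+1)},\qquad
\E[T^{-r/2}]=\frac{\Gamma(k+1)}{\Gamma(\frac r2+1)}.$$
Hence $\E[T_*^{-r/2}]\,I=2\kappa\,\E[D_\theta^r]\,\E[T^{-r/2}]$. In view of \eqref{momY}, the
quantity \eqref{underM} is equal to \eqref{mellin2}, as required.
\end{proof}

\noindent{\bf The origin of the factor $D$.} By Theorem \ref{joint}, the conditionings in
\eqref{id1} and \eqref{id2} affect $\LL^0$ only through $R=\sigma_+\sigma_-/\sigma$. Given
$\sigma=1$, the variable $4R$ has the Beta$(1,\frac12)$ law. Given $\sigma_+=1$, the variable $R$
has the Beta$(1,\frac32)$ law, which is the law of the product of a Beta$(1,\frac12)$ variable and
an independent Beta$(\frac32,1)$ variable. The latter variable raised to the power $3/4$ is
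distributed as $D$, and $4^{3/4}$ is the ratio of the constants in \eqref{id2} and \eqref{id1}.

\end{document}
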